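\documentclass[12pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cost}{Cost}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\R}{\mathcal R}
\newcommand{\inv}{^{-1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{claim}{Claim}
\newtheorem*{rmq}{Remark}

\title{Topological generators for ergodic full groups\\ without Dye's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Le Maître's theorem that the full group of an ergodic probability measure-preserving equivalence relation of cost $c$ needs exactly $\lfloor c\rfloor+1$ topological generators. It uses neither Dye's theorem nor any model of the hyperfinite relation. Their role is taken by a fact about finite permutations: two cycles of odd length with exactly one point in common generate an alternating group.
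\end{abstract}

The full group $[\R]$ of a probability measure-preserving (pmp) equivalence relation $\R$ is a Polish group, and Kechris asked for the least number $t([\R])$ of elements which generate a dense subgroup of it \cite[4.(D)]{Kec}. For ergodic $\R$, an argument of Miller shows that $t([\R])$ exceeds the cost of $\R$, while Kittrell and Tsankov bounded it above by $3(\lfloor\Cost(\R)\rfloor+1)$ \cite{KT}. Matui lowered the factor $3$ to $2$ \cite{Mat}, and Le Maître removed it.

\begin{thm}[{\cite[thm.~1]{LM14}}]\label{main}
Every ergodic pmp equivalence relation $\R$ satisfies
$$t([\R])=\lfloor\Cost(\R)\rfloor+1,$$
where $\lfloor\infty\rfloor=\infty$.
\end{thm}

The proofs we know of all pass through a model. One takes an ergodic $T\in[\R]$, uses Dye's theorem \cite{Dye} to identify its orbits with those of a specially chosen transformation, and finds two topological generators for the full group of the latter. The model is Matui's minimal Cantor system in \cite{LM14}, the odometer in \cite{LM16,CGL}, and an irrational rotation in Marks' note \cite{Mar}, which has the shortest of these computations. To reach all of $[\R]$, one then adds cycles built so as to share an arrow with the relation generated by $T$.

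We work with whichever $T$ is given, thanks to two observations. First, the involution which exchanges a small set with its image under $T$ is a word in a single $p$-cycle and its $T$-conjugate, for any odd $p\geq 3$ we like (lemma \ref{alt}). By using a different prime for each, we can store countably many such involutions in one automorphism. This replaces both Dye's theorem and the computation in the model. Second, the additional cycles need not share anything with $T$: it is enough that they have fixed points (lemma \ref{fix}). The first observation has the following consequence.

\begin{cor}\label{pair}
For every ergodic automorphism $T$, there is an automorphism $V$, with support as small as we wish, such that $T$ and $V$ topologically generate the full group of $T$.
\end{cor}

The existence of such a second generator for an aperiodic $T$ is asked in \cite[sec.~1.2]{LM16}, where it is reported for transformations of rank one.

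The other ideas are borrowed. Lemma \ref{good} is a form of the density theorem of Kittrell and Tsankov \cite[sec.~4]{KT}, and the two operations on graphings in section \ref{proof} are Gaboriau's \cite{Gab}. All three are proved here. Arranging a graphing into long cycles and merging generators of coprime orders both come from \cite{LM14}, and infinite products of disjointly supported elements are used for the odometer in \cite{LM16}. Generating alternating groups from supports which meet in one point is classical, and is also a tool in the study of topological full groups \cite{Nek}.

Section \ref{not} lists the three textbook facts which we take for granted. Section \ref{cyc} contains the two observations and the proof of corollary \ref{pair}, and section \ref{proof} deduces theorem \ref{main}.

\section{Notation and standard facts}\label{not}

We work on a nonatomic standard probability space $(X,\mu)$. Sets and maps are Borel, and null sets are ignored. The group $\Aut(X,\mu)$ carries the metric $d_u(S,S')=\mu(\{x: Sx\neq S'x\})$. The \textbf{support} of $S$ is the set of points it moves, and $S$ is a \textbf{$p$-cycle} if its nontrivial orbits all have $p$ elements.

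A \textbf{graphing} $\Phi$ is a countable family of measure-preserving bijections $\varphi:\dom\varphi\to\rng\varphi$ between subsets of $X$. Its \textbf{cost} is $\sum_{\varphi\in\Phi}\mu(\dom\varphi)$. We view it as a graph on $X$, with one edge from $x$ to $\varphi x$ for each pair $(\varphi,x)$. The connected components are the classes of the pmp equivalence relation \textbf{generated} by $\Phi$, and $\Cost(\R)$ is the infimum of $\Cost(\Phi)$ over the graphings generating $\R$. We write $[\R]$ for the group of automorphisms whose graph lies in $\R$, and $[[\R]]$ for the set of partial bijections whose graph lies in $\R$. When $\R$ is generated by one automorphism $T$, we write $[T]$ and $[[T]]$. Full groups are closed in $\Aut(X,\mu)$. The relation $\R$ is \textbf{ergodic} if every non-null set meets almost every class.

We use the following facts.
\begin{itemize}
\item[(F1)] If $\R$ is ergodic and $\mu(A)=\mu(B)$, some element of $[[\R]]$ maps $A$ onto $B$ \cite[lem.~7.10]{KM}.
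\item[(F2)] If $\R$ is ergodic, $[\R]$ contains an ergodic automorphism \cite[3.5]{Kec}.
\item[(F3)] The involutions of $[\R]$ generate a dense subgroup. Indeed, by Rokhlin's lemma every $S$ is a limit of elements of $[S]$ with finite orbits. Each of these is a product of two involutions of $[S]$, as a rotation of a polygon is a product of two reflections.
\end{itemize}

To \textbf{cut} a set is to partition it into countably many pieces. If $S_1,\dots,S_k$ are automorphisms and the points $S_1x,\dots,S_kx$ are distinct for each $x\in B$, then a countable algebra of sets separating points lets us cut $B$ into pieces $B'$ for which $S_1B',\dots,S_kB'$ are disjoint. Note also that countably many automorphisms with disjoint supports have a product, which is the limit of the finite partial products.

\section{Transpositions, cycles and the groups they generate}\label{cyc}

For $S\in\Aut(X,\mu)$ and a set $B$ disjoint from $SB$, let $\tau(S,B)$ be the involution which exchanges $x$ and $Sx$ for each $x\in B$ and fixes all other points. If $B$ is cut into pieces $B_k$, then
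\begin{equation}\label{cut}
\tau(S,B)=\prod_k\tau(S,B_k).
\end{equation}

\begin{df}
Given a closed subgroup $G$ of $\Aut(X,\mu)$, an automorphism $S$ is \textbf{good} for $G$ if $\tau(S,B)\in G$ for every $B$ disjoint from $SB$.
\end{df}

By \eqref{cut}, to show that $\tau(S,B)\in G$ we may cut $B$ and treat each piece separately.

\begin{lem}\label{good}
If $\R$ is generated by countably many automorphisms which are good for $G$, then $[\R]\subseteq G$.
\end{lem}

\begin{proof}
The good automorphisms form a group. For inverses, we have $\tau(S\inv,B)=\tau(S,S\inv B)$. For products, let $S,S'$ be good and let $B$ be disjoint from $S'SB$. After cutting $B$, either $S'S$ agrees on $B$ with one of $S,S'$, and there is nothing to prove, or $B,SB,S'SB$ are disjoint, and then
$$\tau(S'S,B)=\tau(S,B)\,\tau(S',SB)\,\tau(S,B)\in G.$$
So the $\R$-classes are the orbits of a countable group $\Gamma$ of good automorphisms. An involution $I\in[\R]$ equals $\tau(I,B)$, where $B=\{x:x<Ix\}$ for a Borel linear order on $X$. Cutting $B$ into pieces on which $I$ agrees with an element of $\Gamma$, we get $I\in G$. We conclude by (F3).
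\end{proof}

\begin{lem}\label{fix}
Suppose that $G$ contains $[T]$ for some ergodic $T$. Then every $U\in G$ which fixes a non-null set of points is good for $G$.
\end{lem}

\begin{proof}
Let $B$ be disjoint from $UB$, so that both sets lie in $\supp U$. By ergodicity, after cutting $B$ we may assume that $T^kB$ lies outside $\supp U$ for some $k$. Put $I=\tau(T^k,B)\in G$. Then $UIU\inv$ exchanges $Ux$ and $T^kx$ for $x\in B$, so $\tau(U,B)=I\,(UIU\inv)\,I\in G$.
\end{proof}

The next lemma is the main point of the proof.

\begin{lem}\label{alt}
Let $T$ be ergodic, let $F,TF,T^2F$ be disjoint, and let $p\geq3$ be odd. There is a $p$-cycle $W\in[T]$, supported in $F\cup TF$, such that $\tau(T,F)\in\langle W,TWT\inv\rangle$.
\end{lem}

\begin{proof}
By (F1) we can write $F=\varphi_1D\sqcup\dots\sqcup\varphi_{p-1}D$, where the $\varphi_i\in[[T]]$ have a common domain $D$. For $x\in D$ put $a_i=\varphi_ix$, $b_i=Ta_i$ and $c=Tb_1$. These $2p-1$ points form a set $\Omega_x$, and the sets $\Omega_x$ are pairwise disjoint. Let $W$ be the identity outside these sets, and define it on each of them by the first line below. The other two lines follow.
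\begin{align*}
W&=(a_1\ \cdots\ a_{p-1}\ b_1),\\
TWT\inv&=(b_1\ \cdots\ b_{p-1}\ c),\\
\tau(T,F)&=(a_1\ b_1)\cdots(a_{p-1}\ b_{p-1}).
\end{align*}
All three maps are trivial outside $\bigcup_x\Omega_x$, and these formulas do not depend on $x$, so we may compute in the symmetric group on $2p-1$ letters. The third permutation is even, because $p-1$ is. It therefore suffices to see that the two cycles, whose only common point is $o=b_1$, generate the alternating group.

If $g$ and $h$ are nontrivial powers of the first and the second cycle respectively, then $ghg\inv h\inv=(o\ \,ho)(o\ \,go)$. So the group they generate contains $(o\ u)(o\ v)$ whenever $u,v\neq o$ lie on different cycles. Multiplying two such elements gives $(o\ u)(o\ v)$ for $u,v$ on the same cycle. Since the transpositions $(o\ u)$ generate the symmetric group, we obtain every even permutation.
\end{proof}

\begin{prop}\label{seed}
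Let $T$ be ergodic and $\epsilon>0$. There are $W_1,W_2,\ldots\in[T]$ of distinct odd prime orders, with disjoint supports of total measure less than $\epsilon$, which together with $T$ topologically generate $[T]$.
\end{prop}

\begin{proof}
Since $T$ is aperiodic, there is a set $E$ with $0<\mu(E)<\epsilon/2$ such that $E,TE,T^2E$ are disjoint. Cut it into non-null sets $E_1,E_2,\dots$. Among the sets $B$ disjoint from $TB$, choose a sequence $B_1,B_2,\dots$ which is dense for the distance $\mu(B\triangle B')$.

Fix $k$, and let $r(x)$ be the first return time of $x\in E_k$ to $E_k$. By ergodicity the orbit segments $\{x,Tx,\dots,T^{r(x)-1}x\}$, for $x\in E_k$, partition $X$. Cut $E_k$ into pieces $E_{k,K}$ according to the value $K$ of the finite set $\{0\leq i<r(x):T^ix\in B_k\}$. Then
\begin{equation}\label{tower}
B_k=\bigsqcup_K\bigsqcup_{i\in K}T^iE_{k,K}.
\end{equation}

List the non-null sets $E_{k,K}$, for all $k$ and $K$, as $F_1,F_2,\dots$. Let $W_j$ be given by lemma \ref{alt} for $F_j$ and the $j$-th odd prime. The sets $F_j\cup TF_j$ are disjoint and contained in $E\cup TE$, so the supports are as required.

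The closed group $G$ generated by $T$ and the $W_j$ contains each $\tau(T,F_j)$, hence each $T^i\tau(T,F_j)T^{-i}=\tau(T,T^iF_j)$, hence each $\tau(T,B_k)$ by \eqref{cut} and \eqref{tower}. As $d_u(\tau(T,B),\tau(T,B_k))\leq2\mu(B\triangle B_k)$, it follows that $T$ is good for $G$. So $G=[T]$ by lemma \ref{good}.
\end{proof}

\begin{lem}\label{crt}
If countably many automorphisms $W_j$ have disjoint supports and pairwise coprime finite orders, then each of them is a limit of powers of their product $V$.
\end{lem}

\begin{proof}
Given $j\leq N$, the Chinese remainder theorem provides $m$ such that $W_j^m=W_j$ and $W_i^m=\mathrm{id}$ for all other $i\leq N$. Then $d_u(V^m,W_j)\leq\sum_{i>N}\mu(\supp W_i)$, which tends to $0$ as $N\to\infty$.
\end{proof}

Corollary \ref{pair} follows by taking for $V$ the product of the $W_j$ from proposition \ref{seed}.

\section{Proof of theorem \ref{main}}\label{proof}

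We begin with Miller's lower bound, into which we insert the argument for \cite[prop.~I.11]{Gab}. Suppose that $g_1,\dots,g_t$ generate a dense subgroup of $[\R]$. We must show that $\Cost(\R)<t$, which also settles the case of infinite cost. The graphing $(g_1,\dots,g_t)$ has cost $t$. It generates $\R$, since the full group of the relation it generates is both closed and dense in $[\R]$.

By density, some word in the $g_i$ is at distance strictly between $0$ and $1$ from the identity. So there is a nonempty reduced word $w=s_\ell\cdots s_1$ in the letters $g_i^{\pm1}$ which fixes a non-null set of points, and we take $\ell$ minimal. For almost every $x$ fixed by $w$, the points $x,s_1x,\dots,s_{\ell-1}\cdots s_1x$ are then distinct. Hence there is a non-null set $B$ of such $x$ for which $B,s_1B,\dots,s_{\ell-1}\cdots s_1B$ are disjoint. Reading $w$ from the points of $B$ traces disjoint circuits in the graph, and none of them repeats an edge since $w$ is reduced. Deleting the first edge of each circuit leaves the components unchanged. Thus $\Cost(\R)\leq t-\mu(B)<t$.

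\bigskip

For the upper bound, suppose that $n=\lfloor\Cost(\R)\rfloor$ is finite, and fix an ergodic $T\in[\R]$ by (F2). As in \cite[lem.~III.5]{Gab}, we first find a graphing $\Phi$ of cost $c<n$ such that $\{T\}\cup\Phi$ generates $\R$. In particular this will show that $n\geq1$.

Take a graphing $\Psi$ generating $\R$ and a non-null set $A$ with $\Cost(\Psi)+\mu(A)<n+1$. Let each $x\notin A$ select an edge leading closer to $A$, say the first one in a fixed enumeration of $\Psi^{\pm1}$. No edge is selected twice, so the selected edges have total cost $1-\mu(A)$. Following them defines a retraction $\pi:X\to A$, and $X$ can be cut into pieces on which $\pi$ belongs to $[[\R]]$. Discard the selected edges and replace each remaining edge $(x,\psi x)$ by $(\pi x,\pi\psi x)$. This gives a graphing $\Phi$ of cost
$$c=\Cost(\Psi)-1+\mu(A)<n.$$
Applying $\pi$ to paths shows that $\Phi$ connects any two $\R$-equivalent points of $A$. Since $A$ meets every $T$-orbit, $\{T\}\cup\Phi$ generates $\R$.

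Next we arrange $\Phi$ into $n$ cycles. Let $q$ be a power of $2$ so large that $a=\frac{c}{n(q-1)}$ satisfies $qa<1$. Apply proposition \ref{seed} with $0<\epsilon\leq1-qa$, and put $V=\prod_jW_j$. Choose disjoint sets $A_1,\dots,A_q$ of measure $a$ outside $\supp V$.

By cutting domains, split $\Phi$ into graphings $\Phi_{i,k}$ of cost $a$, for $1\leq i\leq n$ and $1\leq k<q$. By (F1), we may compose the members of $\Phi_{i,k}$ on both sides with elements of $[[T]]$ so that their domains partition $A_k$ and their ranges partition $A_{k+1}$. This does not change the relation they generate together with $T$, and they now form a single bijection $\theta_{i,k}:A_k\to A_{k+1}$. Let $C_i\in[\R]$ be the $q$-cycle with support $A_1\cup\dots\cup A_q$ which extends $\theta_{i,1},\dots,\theta_{i,q-1}$. Then $T,C_1,\dots,C_n$ generate $\R$, and the following claim ends the proof.

\begin{claim}
The $n+1$ automorphisms $T,\ VC_1,\ C_2,\dots,C_n$ generate a dense subgroup of $[\R]$.
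\end{claim}

\begin{proof}
Write $G$ for the closure of this subgroup. The order of $C_1$ is a power of $2$, so lemma \ref{crt} applied to $C_1,W_1,W_2,\dots$ shows that all of these lie in $G$. By proposition \ref{seed}, $G$ contains $[T]$, and in particular $T$ is good for $G$. Each $C_i$ lies in $G$ and fixes a set of measure $1-qa>0$, so it is good by lemma \ref{fix}. Lemma \ref{good} now gives $G=[\R]$.
\end{proof}

\begin{rmq}
The measures of the supports of these generators add up to at most $1+\epsilon+cq/(q-1)$, which can be made arbitrarily close to $\Cost(\R)$. Conversely, any topological generators, restricted to their supports, form a graphing which generates $\R$. So we also recover the last theorem of \cite{LM14}: the cost of $\R$ is the infimum of $\sum_i d_u(g_i,\mathrm{id})$ over the families of $t([\R])$ topological generators of $[\R]$.
\end{rmq}

\begin{thebibliography}{CGL23}

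\bibitem[CGL23]{CGL}
A.~Carderi, D.~Gaboriau and F.~Le Maître.
On dense totipotent free subgroups in full groups.
\emph{Geom. Topol.} 27, 2023. arXiv:2009.03080.

\bibitem[Dye59]{Dye}
H.~A. Dye.
On groups of measure preserving transformations. I.
\emph{Amer. J. Math.} 81:119--159, 1959.

\bibitem[Gab00]{Gab}
D.~Gaboriau.
Coût des relations d'équivalence et des groupes.
\emph{Invent. Math.} 139:41--98, 2000.

\bibitem[Kec10]{Kec}
A.~S. Kechris.
\emph{Global aspects of ergodic group actions}.
Mathematical Surveys and Monographs 160, American Mathematical Society, 2010.

\bibitem[KM04]{KM}
A.~S. Kechris and B.~D. Miller.
\emph{Topics in orbit equivalence}.
Lecture Notes in Mathematics 1852, Springer, 2004.

\bibitem[KT10]{KT}
J.~Kittrell and T.~Tsankov.
Topological properties of full groups.
\emph{Ergodic Theory Dynam. Systems} 30:525--545, 2010.

\bibitem[LM14]{LM14}
F.~Le Maître.
The number of topological generators for full groups of ergodic equivalence relations.
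\emph{Invent. Math.} 198:261--268, 2014. arXiv:1302.2589.

\bibitem[LM16]{LM16}
F.~Le Maître.
On full groups of non-ergodic probability-measure-preserving equivalence relations.
\emph{Ergodic Theory Dynam. Systems} 36, 2016. arXiv:1405.4745.

\bibitem[Mar16]{Mar}
A.~S. Marks.
Topological generators for full groups of hyperfinite pmp equivalence relations.
arXiv:1606.08080, 2016.

\bibitem[Mat13]{Mat}
H.~Matui.
Some remarks on topological full groups of Cantor minimal systems II.
\emph{Ergodic Theory Dynam. Systems} 33, 2013. arXiv:1111.3134.

\bibitem[Nek19]{Nek}
V.~Nekrashevych.
Simple groups of dynamical origin.
\emph{Ergodic Theory Dynam. Systems} 39, 2019.

\end{thebibliography}

\end{document}
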